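\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{\operatorname{tp}}

\title{A short proof that probabilistic logic programs\\ are asymptotically determinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistic logic program defines a distribution on every finite domain, and recursion
and negation make it hard to foresee how this distribution changes as the domain grows.
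Weitk\"amper showed that every such program is asymptotically equivalent to an acyclic
determinate one, and deduced that these programs already express every projective family of
distributions that probabilistic logic programming can express. His proof passes through
least fixed point logic and its zero-one law.

We give a short, self-contained proof. In a program whose derivations survive the addition of
new domain elements, whatever can be derived about a tuple in some world is almost surely
derived about every tuple of the same atomic type in a large random world. This describes the
determinate program explicitly, and the theorem follows by applying the observation to one
stratum after another. The only probabilistic tool is a union bound.
\end{abstract}

\section{Introduction: Probabilistic logic programs on large domains}

A probabilistic logic program combines independent random facts with deterministic rules.
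The rules do not fix a domain, so one program describes populations of every size, and one
would like to know how its predictions depend on that size. \citet{JaegerS18} singled out the
\emph{projective} models, whose marginals do not depend on it at all. They showed that
\emph{determinate} programs, in which the body of a clause uses only variables from its head,
are projective.

\citet{Weitkaemper21} proved that in the limit this fragment accounts for everything: each
probabilistic logic program is asymptotically equivalent to an acyclic determinate one. He
translates stratified Datalog into least fixed point logic, applies the theorem of
\citet{BlassGK85} and the almost sure truth of the extension axioms, and translates the
resulting quantifier-free formulas back into clauses. Most of the work lies in the theorem of
Blass et al., which combines first-order quantifier elimination with a bound on the stages of a
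fixed point iteration. The standard alternative is the method of \citet{KolaitisV92}, which
expresses the fixed points by infinitary formulas with boundedly many variables and analyses
those by pebble games or by induction on formulas. Even when specialised to Datalog, both
methods have to follow the recursion and supply fresh witnesses at each of its steps.

The proof given here copies a whole derivation at once. Suppose that a program derives
$P(\vec a)$ in some finite world $\nu$. In a large random world, every tuple that looks like
$\vec a$ lies in a copy of $\nu$. If derivations survive the addition of further elements,
every such tuple therefore satisfies $P$. So we simply write down one determinate clause for
each kind of tuple of which $P$ can ever be derived. Negation can make derivations fail in a
larger world, but it stops doing so once the lower strata have been made determinate. Hence an
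induction on the strata finishes the proof. There is no translation into another logic, no
quantifier elimination for formulas, no game, and no bound on variables or stages.

The ingredients have a history. The estimate in Lemma~\ref{lem:copy} is the counting argument
of \citet{Fagin76}, applied to a whole world instead of a single new element. It is well known
that Datalog with negation only on input relations is preserved under extensions
\citep[see][Section~2]{DawarS20}. The closest precedent for our method is the use of closure
under extensions or substructures to obtain zero-one laws for generalised quantifiers
\citep{FayolleGT93,DawarG10} and for program schemes \citep{Stewart02}.
Lemma~\ref{lem:star} is a form of that idea. Our contribution is to apply it directly to the
strata of a program, where it yields the determinate program and the whole of Weitk\"amper's
theorem in a few lines. No result from these papers is assumed.

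\subsection{Outline of the paper}

Section~\ref{sec:semantics} fixes the semantics. Section~\ref{sec:main} states three lemmas and
the main theorem. Section~\ref{sec:projective} recovers the consequence for projective
families, and Section~\ref{sec:discussion} discusses the rate of convergence and the
computation of the determinate program. The proofs are collected in the appendix, where
Section~\ref{app:main} contains the entire proof of the main theorem.

\subsection{Notation}

Vocabularies are finite and have no function symbols. Nullary relation symbols are allowed.
Literals include equalities and inequalities, as in \citet{EbbinghausF06} and in
Weitk\"amper's quantifier-free formulas. If there are constants, we take them to be
$1,\dots,c$, denoting themselves, and consider only domains that contain them. We write
$\vec a$ for a finite, possibly empty tuple and $f\vec a$ for its image under a map $f$.

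\section{Distribution semantics}\label{sec:semantics}

Let $\cR\subseteq\cS$ be vocabularies with the same constants. The relation symbols of $\cR$
are the \emph{probabilistic facts}, and each carries a probability $q_R\in[0,1]$.

\begin{defn}
A \emph{world} is an $\cR$-structure with domain $\{1,\dots,n\}$ for some $n\geq1$. The
distribution $\Pr_n$ on these worlds makes each ground atom $R(\vec a)$ true with probability
$q_R$, independently of all others. A world is \emph{possible} if its probability is positive.
A property of worlds holds \emph{almost surely} if its probability under $\Pr_n$ tends to $1$
as $n\to\infty$.
\end{defn}

A \emph{clause} has the form $H\leftarrow L_1,\dots,L_k$, where the head $H$ is an atom with
relation symbol in $\cS\setminus\cR$ and the body consists of $\cS$-literals. Keeping the
probabilistic facts out of the heads is no restriction, since a fact $q::R(\vec x)$ can be
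replaced by a fresh fact $q::R'(\vec x)$ and the clause $R(\vec x)\leftarrow R'(\vec x)$.

\begin{defn}
A \emph{probabilistic logic program}, or \emph{program}, consists of the probabilistic facts and
a finite stratified set $\Pi$ of clauses. This means that $\cS$ is partitioned into
$\cS_0=\cR,\cS_1,\dots,\cS_s$ so that the \emph{stratum} $\Pi_i$, the set of clauses with head
symbol in $\cS_i$, uses only symbols from $\cS_0\cup\dots\cup\cS_i$ and negates no symbol from
$\cS_i$.

The program expands a world $\omega$ to an $\cS$-structure $\omega_\Pi$. For $i=1,\dots,s$ in
turn, start with the relations of $\cS_i$ empty, and add heads of ground instances of $\Pi_i$
with true bodies until nothing changes. We write $Q^{(n)}_\Pi$ for the distribution of
$\omega_\Pi$ under $\Pr_n$.
\end{defn}

\begin{defn}
A program is \emph{acyclic} if its bodies contain only $\cR$-literals. It is
\emph{determinate} if in each clause all variables of the body also appear in the head.
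\end{defn}

\subsection{Asymptotic equivalence}

Programs $\Pi$ and $\Delta$ in the same vocabulary are \emph{asymptotically equivalent} if
\[
\lim_{n\to\infty}\ \sup_X\bigl|Q^{(n)}_\Pi(X)-Q^{(n)}_\Delta(X)\bigr|=0,
\]
where $X$ ranges over the sets of $\cS$-structures on $\{1,\dots,n\}$. All our programs will
have the same probabilistic facts, so we can compare them world by world. We write
$\Pi\approx\Delta$ if $\omega_\Pi=\omega_\Delta$ almost surely. This relation is transitive,
and it implies asymptotic equivalence because for every $X$
\begin{equation}\label{eq:tv}
\bigl|Q^{(n)}_\Pi(X)-Q^{(n)}_\Delta(X)\bigr|\leq{\Pr}_n(\omega_\Pi\neq\omega_\Delta).
\end{equation}

\section{Probabilistic logic programs as layers of persistent programs}\label{sec:main}

An \emph{embedding} between structures is an injection that fixes the constants and preserves
both the truth and the falsity of ground atoms. The \emph{type} $\tp_\omega(\vec a)$ of an
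$r$-tuple $\vec a$ in a world $\omega$ is the set of all $\cR$-literals in the variables
$x_1,\dots,x_r$ and the constants that $\vec a$ satisfies. There are finitely many types for
each $r$, and a tuple satisfies exactly one of them.

We need one fact about random worlds.

\begin{lem}\label{lem:copy}
Let $\vec a$ be a tuple in a possible world $\nu$. Almost surely $\omega$ has the following
property: for every $\vec b$ with $\tp_\omega(\vec b)=\tp_\nu(\vec a)$, some embedding
$\nu\to\omega$ sends $\vec a$ to $\vec b$.
\end{lem}

\subsection{Persistent programs}

\begin{defn}
A program $\Theta$ is \emph{persistent} if $\nu_\Theta\models P(\vec a)$ implies
$\omega_\Theta\models P(f\vec a)$ for every embedding of worlds $f\colon\nu\to\omega$ and every
$P\in\cS\setminus\cR$.
\end{defn}

For any program $\Theta$, record everything that it can possibly derive:
\[
\Theta^*:=\bigl\{\,P(\vec x)\leftarrow\tp_\nu(\vec a)\ \bigm|\
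P\in\cS\setminus\cR,\ \nu\text{ is a possible world},\ \nu_\Theta\models P(\vec a)\,\bigr\}.
\]
Here $\vec x=x_1,\dots,x_r$, where $r$ is the arity of $P$. Although $\nu$ ranges over worlds
of all sizes, there are only finitely many types, so $\Theta^*$ is finite. It is acyclic and
determinate by construction.

\begin{lem}\label{lem:star}
If $\Theta$ is persistent, then $\Theta\approx\Theta^*$.
\end{lem}

\subsection{Making one stratum determinate at a time}

A stratified program need not be persistent, but a single stratum over a determinate base is.

\begin{lem}\label{lem:persist}
Let $\Delta$ be an acyclic determinate program.
\begin{enumerate}
\item Every embedding of worlds $\nu\to\omega$ is also an embedding
$\nu_\Delta\to\omega_\Delta$.
\item If $\Sigma$ is one further stratum on top of $\Delta$, then $\Delta\cup\Sigma$ is
persistent.
\end{enumerate}
\end{lem}

Given a program $\Pi$ with strata $\Pi_1,\dots,\Pi_s$, we therefore set
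\begin{equation}\label{eq:construction}
\Delta_0:=\emptyset,\qquad \Delta_i:=(\Delta_{i-1}\cup\Pi_i)^*,
\end{equation}
where $\Delta_i$ is a program in the vocabulary $\cS_0\cup\dots\cup\cS_i$.

\begin{thm}[\citealp{Weitkaemper21}]\label{thm:main}
For every probabilistic logic program $\Pi$ there is an asymptotically equivalent program that
is acyclic and determinate. Indeed, $\Pi\approx\Delta_s$.
\end{thm}

\begin{exam}
Let $U$ and $E$ be probabilistic facts with probabilities strictly between $0$ and $1$, and let
\begin{align*}
\Pi_1:\quad&\mathit{Path}(x,y)\leftarrow U(x),E(x,y),U(y)\\
&\mathit{Path}(x,y)\leftarrow\mathit{Path}(x,z),\mathit{Path}(z,y)\\
\Pi_2:\quad&\mathit{Cut}(x)\leftarrow U(y),\neg\mathit{Path}(x,y).
\end{align*}
Deriving $\mathit{Path}(a,b)$ requires $U(a)$ and $U(b)$. Conversely, if these hold, one new
intermediate element can supply a path. So $\Delta_1$ is equivalent to
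$\mathit{Path}(x,y)\leftarrow U(x),U(y)$. Over this clause, $\mathit{Cut}(a)$ is derived exactly
when $U(a)$ fails and some element satisfies $U$. So $\Delta_2$ adds clauses equivalent to
$\mathit{Cut}(x)\leftarrow\neg U(x)$.

It matters that the strata are treated in turn. The program $\Pi^*$ would make $\mathit{Cut}$
true everywhere, because any world can be enlarged by an isolated element satisfying $U$.
\end{exam}

\section{Projective probabilistic logic programs}\label{sec:projective}

A family $(Q^{(n)})$ of distributions on structures is \emph{projective} if it is invariant
under isomorphism and, for $m<n$, the restriction to $\{1,\dots,m\}$ of a structure drawn from
$Q^{(n)}$ has distribution $Q^{(m)}$. Since programs often use auxiliary predicates, one asks
this of the \emph{reduct} to a subvocabulary $\cS'\subseteq\cS$, which forgets the other
relations. As in \citet{Weitkaemper21}, the asymptotic statement then becomes an exact one.

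\begin{cor}\label{cor:projective}
If the reduct of $(Q^{(n)}_\Pi)$ to $\cS'$ is projective, then it coincides with the reduct of
$(Q^{(n)}_{\Delta_s})$ to $\cS'$ for every $n$.
\end{cor}

\citet{Weitkaemper22} has since studied projective families for much more general deterministic
parts, using methods from pure inductive logic. That analysis starts from projectivity, whereas
Theorem~\ref{thm:main} applies to all programs.

\section{Implications and discussion}\label{sec:discussion}

\subsection{Dependence on the program and its probabilities}

The probabilities enter \eqref{eq:construction} only through the class of possible worlds.
Hence the clauses of $\Delta_s$ depend only on which $q_R$ equal $0$ and which equal $1$. These
two values, at which extension axioms can fail, need no separate treatment.

The proof bounds the right-hand side of \eqref{eq:tv} by a finite sum of terms of the form
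\eqref{eq:bound} below, so the convergence is exponentially fast. It never uses the finiteness
of the set of clauses. Theorem~\ref{thm:main} thus remains true for infinitely many clauses
with unboundedly many variables, provided that the vocabulary is finite.

\subsection{Computing the determinate program}

Weitk\"amper also observes that the determinate program can be computed. This holds for our
construction too, although the definition of $\Theta^*$ refers to worlds of every size.

\begin{prop}\label{prop:effective}
The program $\Delta_s$ is computable from $\Pi$ and the lists of facts with probability $0$ and
with probability $1$.
\end{prop}

\section{Conclusion and further work}

Asymptotic determinacy follows from two observations. A large random world contains a copy of
a given finite world around every suitable tuple, and a stratum over a determinate base carries
its derivations along such copies.

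\subsection{Further work}

The argument makes essential use of stratification. It does not reprove the theorem of
\citet{BlassGK85} for all of least fixed point logic, which Theorem~\ref{thm:main} turns out not
to need. On the other hand, Lemma~\ref{lem:star} uses nothing about $\Theta$ except
persistence. It would be interesting to determine which higher-order constructs of
probabilistic logic programming can be arranged in persistent layers.

\begin{thebibliography}{99}

\bibitem[Blass et~al.(1985)]{BlassGK85}
Blass, A., Gurevich, Y., and Kozen, D. 1985.
A zero-one law for logic with a fixed-point operator.
\emph{Information and Control} 67, 70--90.

\bibitem[Dawar and Gr\"adel(2010)]{DawarG10}
Dawar, A. and Gr\"adel, E. 2010.
Properties of almost all graphs and generalized quantifiers.
\emph{Fundamenta Informaticae} 98, 4, 351--372. Preliminary version in LICS 1995.

\bibitem[Dawar and Sankaran(2020)]{DawarS20}
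Dawar, A. and Sankaran, A. 2020.
Extension preservation in the finite and prefix classes of first order logic.
arXiv:2007.05459.

\bibitem[Ebbinghaus and Flum(2006)]{EbbinghausF06}
Ebbinghaus, H.-D. and Flum, J. 2006.
\emph{Finite Model Theory}, second edition. Springer.

\bibitem[Fagin(1976)]{Fagin76}
Fagin, R. 1976.
Probabilities on finite models.
\emph{Journal of Symbolic Logic} 41, 50--58.

\bibitem[Fayolle et~al.(1993)]{FayolleGT93}
Fayolle, G., Grumbach, S., and Tollu, C. 1993.
Asymptotic probabilities of languages with generalized quantifiers.
In \emph{Eighth Annual IEEE Symposium on Logic in Computer Science (LICS)}.

\bibitem[Jaeger and Schulte(2018)]{JaegerS18}
Jaeger, M. and Schulte, O. 2018.
Inference, learning, and population size: Projectivity for SRL models.
In \emph{Eighth International Workshop on Statistical Relational AI (StarAI)}.

\bibitem[Kolaitis and Vardi(1992)]{KolaitisV92}
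Kolaitis, P.~G. and Vardi, M.~Y. 1992.
Infinitary logics and 0-1 laws.
\emph{Information and Computation} 98, 2, 258--294.

\bibitem[Stewart(2002)]{Stewart02}
Stewart, I.~A. 2002.
Program schemes, arrays, Lindstr\"om quantifiers and zero-one laws.
\emph{Theoretical Computer Science} 275, 283--310.

\bibitem[Weitk\"amper(2021)]{Weitkaemper21}
Weitk\"amper, F.~Q. 2021.
An asymptotic analysis of probabilistic logic programming, with implications for expressing
projective families of distributions. arXiv:2102.08777.

\bibitem[Weitk\"amper(2022)]{Weitkaemper22}
Weitk\"amper, F. 2022.
The generalised distribution semantics and projective families of distributions.
arXiv:2211.06751.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{The main theorem}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
Let $\nu$ have $m$ elements and probability $p>0$, let $\vec a$ have length $r$, and let
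$n\geq 2m$. Fix an $r$-tuple $\vec b$ from $\{1,\dots,n\}$. Let $A$ and $B$ consist of the
constants together with the entries of $\vec a$ and $\vec b$ respectively. Condition on
$\tp_\omega(\vec b)=\tp_\nu(\vec a)$, which we may assume has positive probability. This event
concerns only atoms with all arguments in $B$, and it makes $\vec a\mapsto\vec b$ an
isomorphism between the parts of $\nu$ and $\omega$ on $A$ and $B$.

Fix $\lfloor n/m\rfloor-1$ disjoint blocks of $m$ elements outside $B$. For each block, fix an
injection that extends this isomorphism by sending the rest of $\nu$ into the block. It is an
embedding exactly when each atom of $\nu$ with an argument outside $A$ has the same truth value
as its image. The probability of this is a product of some of the factors of $p$, so it is at
least $p$. These events are independent, since the image atoms for a block have an argument in
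that block and none in any other. Summing over $\vec b$, the asserted property fails with
probability at most
\begin{equation}\label{eq:bound}
n^r(1-p)^{\lfloor n/m\rfloor-1},
\end{equation}
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
If $\omega$ is possible and $\omega_\Theta\models P(\vec b)$, then $\Theta^*$ contains the clause
$P(\vec x)\leftarrow\tp_\omega(\vec b)$, so $\omega_{\Theta^*}\models P(\vec b)$.

Conversely, consider a clause $P(\vec x)\leftarrow\tp_\nu(\vec a)$ of $\Theta^*$, with $\nu$
possible and $\nu_\Theta\models P(\vec a)$. By Lemma~\ref{lem:copy}, almost surely every
$\vec b$ satisfying its body is the image of $\vec a$ under an embedding $\nu\to\omega$, and then
$\omega_\Theta\models P(\vec b)$ by persistence. As $\Theta^*$ is finite, almost surely this
holds for all its clauses at once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:persist}]
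Let $f\colon\nu\to\omega$ be an embedding.

(1) Since $\Delta$ is acyclic, it derives $P(\vec a)$ exactly when a ground instance with that
head has a body that is true in $\nu$. Since $\Delta$ is determinate, the instances with that
head mention only constants and entries of $\vec a$. So $f$ maps them onto the instances with
head $P(f\vec a)$, and it preserves the truth values of their bodies.

(2) Atoms defined by $\Delta$ are covered by (1). An atom derived by $\Sigma$ is the last head
in a finite sequence of ground instances of $\Sigma$, in which each body literal is either true
in $\nu_\Delta$ or an earlier head. By (1), applying $f$ gives such a sequence over
$\omega_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction that $\Pi_1\cup\dots\cup\Pi_i\approx\Delta_i$. For $i=0$ both programs are
empty. For $i>0$,
\[
\Pi_1\cup\dots\cup\Pi_i\ \approx\ \Delta_{i-1}\cup\Pi_i\ \approx\
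(\Delta_{i-1}\cup\Pi_i)^*\ =\ \Delta_i.
\]
The first step holds because, by the induction hypothesis, $\Pi_i$ almost surely receives the
same input on both sides. The second holds by Lemmas~\ref{lem:persist} and~\ref{lem:star}.
Taking $i=s$ and using \eqref{eq:tv} gives the theorem.
\end{proof}

\subsection{The applications}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
Fix an $\cS'$-structure $\eta$ on $\{1,\dots,m\}$. For $n\geq m$, let $X_n$ be the set of
$\cS$-structures on $\{1,\dots,n\}$ whose $\cS'$-reduct restricts to $\eta$. Projectivity gives
$Q^{(n)}_\Pi(X_n)=Q^{(m)}_\Pi(X_m)$. The same equation holds for $\Delta_s$, because $\Pr_n$
restricts to $\Pr_m$ and $\Delta_s$ commutes with restriction by Lemma~\ref{lem:persist}(1).
Thus $Q^{(n)}_\Pi(X_n)-Q^{(n)}_{\Delta_s}(X_n)$ does not depend on $n$. It tends to $0$ by
Theorem~\ref{thm:main}, so it is $0$ for $n=m$.
\end{proof}

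\begin{proof}[Proof of Proposition~\ref{prop:effective}]
Suppose that $\Delta_{i-1}$ is known, and put $\Theta=\Delta_{i-1}\cup\Pi_i$. By the definition
of $\Theta^*$, we have $\Delta_i=\Delta_{i-1}\cup\Gamma_i$, where $\Gamma_i$ is a set of clauses
$P(\vec x)\leftarrow\tau$ with $P\in\cS_i$ and $\tau$ a type. Call a set $\Gamma$ of such clauses
\emph{closed} if $\nu_{\Delta_{i-1}\cup\Gamma}$ satisfies the clauses of $\Pi_i$ for every
possible $\nu$. If the clauses of $\Pi_i$ have at most $k\geq1$ variables each, then by
Lemma~\ref{lem:persist}(1) it suffices to test worlds with at most $k+c$ elements. So closedness
is decidable. There are finitely many candidates $\Gamma$, and it remains to show that
$\Gamma_i$ is the least closed one.

If $\Gamma$ is closed and $\nu$ is possible, then $\nu_{\Delta_{i-1}\cup\Gamma}$ contains every
atom that $\Theta$ derives in $\nu$. As a tuple satisfies only its own type, this gives
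$\Gamma_i\subseteq\Gamma$.

To see that $\Gamma_i$ is closed, let $\nu$ be possible. The empty tuple has the same type in
$\omega$ as in $\nu$ with a positive probability that does not depend on $n$. By
Lemma~\ref{lem:copy} and $\Theta\approx\Delta_i$, the world $\nu$ therefore embeds into some
$\omega$ with $\omega_{\Delta_i}=\omega_\Theta$. This structure satisfies $\Pi_i$, and
$\nu_{\Delta_i}$ embeds into it by Lemma~\ref{lem:persist}(1). Since clauses are universal
sentences, $\nu_{\Delta_i}$ satisfies $\Pi_i$ as well.
\end{proof}

\end{document}
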